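# Pointwise structure of total 𝔸-variation flows with measurable integrands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb A$ be any first-order operator with constant coefficients, and let $f(x,\xi)$ be convex with linear growth in $\xi$ and only measurable in $x$. We prove an integral representation for the $L^2$-relaxation of $\int_\Omega f(x,\mathbb Au)\,dx$, including the whole singular part. We also characterise its subdifferential pointwise, for Neumann, Dirichlet and mixed boundary conditions. No ellipticity is assumed.

The key result is that a bounded field $z$ with $\mathbb A^*z\in L^2$ has a single Borel representative whose pointwise product with $\mathbb Au$ is the Anzellotti pairing, for all $u$ at once. For constant-rank operators, the density of the pairing is the limit of logarithmic means of ball averages of $z$. This answers a question of Meyer.

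## 1. Introduction

### Previous results

The most general theory I know for the flow $\partial_tu+\mathbb A^*\partial_\xi f(x,\mathbb Au)\ni0$ is due to Meyer [Me]. On Lipschitz domains, he identifies the relaxed energy with a supremum over dual fields $z$, and its subdifferential with the fields attaining that supremum [Me, Theorems 4.5, 4.7, 5.2, 5.4]. Three restrictions remain.

1. His integral representation and pointwise description of the subdifferential require $f$ and its recession function to be continuous [Me, Propositions 4.6, 4.8, 5.3, 5.5].
2. All his Dirichlet results require $\mathbb A$ to be $\mathbb C$-elliptic. This is the condition for traces in $L^1(\partial\Omega)$ to exist [BDG].
3. The condition on the singular part involves the density of the pairing $(z,\mathbb Au)$ of [An1, KT]. Characterising this density for operators other than the gradient is stated as an open problem in [Me, §3].

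For the gradient, more is known. The density is a limit of averages over cylinders or half-balls oriented by $Du$ [An2, CCDM]. Bouchitté and Dal Maso [BDM] proved an integral representation on scalar $BV$ without continuity in $x$. Flows are studied in [Mo, GM]. Particular non-elliptic operators are treated in [BCNO, G], and [AR] gives optimality conditions under PDE constraints for continuous $f$, using a set-valued pairing.

For other operators, the available integral representations allow nonconvex energies but restrict either the $x$-dependence or the singular part. On $BD$, the Cantor part is represented under uniform continuity with respect to translations [CFV], or under hypotheses that include an $x$-independent bulk density [DMD]. For $\mathbb C$-elliptic operators, [DZ] treats functions without Cantor part.

### What is new

We remove all three restrictions.

- Theorem 2 gives the integral representation and the pointwise subdifferential for **every** $\mathbb A$ and **every measurable** convex $f$ of linear growth. To my knowledge this is new even for the symmetric gradient.
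- Dirichlet and mixed problems need no ellipticity. The Neumann part of the boundary is arbitrary, and the Dirichlet part need only be of class $C^0$.
- Theorems 1 and 4 identify the density of the pairing for every $\mathbb A$. The averages used do not depend on $u$, which appears to be new even for the gradient. Proposition 5 shows that, for general $\mathbb A$, they must depend on $z$.

## 2. Setting and results

Let $V,W$ be finite-dimensional Euclidean spaces and let $A_i:V\to W$ be linear. Put
$$\mathbb A=\sum_{i=1}^nA_i\partial_i,\qquad \mathbb A^*=-\sum_{i=1}^nA_i^T\partial_i,\qquad \mathbb A[\eta]=\sum_{i=1}^n\eta_iA_i .$$
For scalar Lipschitz $\varphi$,
$$\mathbb A(\varphi u)=\varphi\mathbb Au+\mathbb A[\nabla\varphi]u,\qquad \mathbb A^*(\varphi z)=\varphi\mathbb A^*z-\mathbb A[\nabla\varphi]^Tz .$$

Let $\Omega\subset\mathbb R^n$ be bounded and open. Let $\Gamma\subset\partial\Omega$ be relatively open; it is the Dirichlet part of the boundary. Our only geometric assumption is the segment condition on $\Gamma$:

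**(S)** Every point of $\Gamma$ has a neighbourhood $O$ and a vector $e$ such that $(\overline\Omega\cap O)+te\subset\Omega$ for $0<t<1$.

This is vacuous if $\Gamma=\emptyset$. It holds if $\Omega$ is locally the subgraph of a continuous function near $\Gamma$. It implies $\mathcal L^n(\Gamma)=0$, because lines parallel to $e$ meet $\partial\Omega\cap O$ in discrete sets. Set
$$U=\mathbb R^n\setminus(\partial\Omega\setminus\Gamma),\qquad S=\Omega\cup\Gamma=\overline\Omega\cap U .$$

We write $w^\circ$ for the extension of $w$ by zero outside $\Omega$. The distribution $\mathbb Aw^\circ$ is always taken in the open set $U$, and it is supported in $S$. Define
$$\mathcal B^q_\Gamma=\{w\in L^q(\Omega;V):\mathbb Aw^\circ\text{ is a finite measure on }U\},$$
$$X^p=\{z\in L^\infty(\Omega;W):\mathbb A^*z\in L^p(\Omega;V)\}.$$
Thus $\mathcal B^q_\emptyset=BV^{\mathbb A}(\Omega)\cap L^q$.

For a $W$-valued measure we write $\mu=\mu^a\mathcal L^n+\mu^s$ and $P=d\mu/d|\mu|$. The average of $z^\circ$ over $B_r(x)$ is $\langle z\rangle_r(x)$, and $p'$ is the conjugate exponent of $p$. For $z\in X^p$ and $u\in\mathcal B^{p'}_\emptyset$, the *pairing* $(z,\mathbb Au)$ is the distribution $\varphi\mapsto\int_\Omega u\cdot\mathbb A^*(\varphi z)\,dx$ on $\Omega$.

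**Theorem 1 (one representative for all $u$).** *Let $1\le p<\infty$ and $z\in X^p$. There is a Borel map $\hat z:S\to W$, with $\hat z=z$ a.e. and $|\hat z|\le\|z\|_\infty$, such that*
$$\int_\Omega w\cdot\mathbb A^*(\varphi z)\,dx=\int_S\varphi\,\hat z\cdot d\mathbb Aw^\circ\qquad\text{for all }w\in\mathcal B_\Gamma^{p'},\ \varphi\in\operatorname{Lip}_c(U).\tag{1}$$
*Moreover, there are radii $r_k\downarrow0$, depending on $z$ but not on $u$, with the following property. For every $u\in\mathcal B^{p'}_\emptyset$, with $P=d\mathbb Au/d|\mathbb Au|$, the density $\theta=d(z,\mathbb Au)/d|\mathbb Au|$ satisfies*
$$\theta(x)=\lim_{N\to\infty}\frac1N\sum_{k=1}^N\langle z\rangle_{r_k}(x)\cdot P(x)\qquad\text{for }|\mathbb Au|\text{-a.e. }x.\tag{2}$$

Call a bounded Borel representative of $z$ *exact* if it satisfies (1). By (1), the measure $\hat z\cdot\mathbb Aw^\circ$ does not depend on which exact representative is used. Exactness is preserved by sums and by multiplication with functions in $C^\infty(\mathbb R^n)$. Fields that are smooth on $\mathbb R^n$ are their own exact representatives.

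### The variational problem

Let $f:\Omega\times W\to[0,\infty)$ be Borel and convex in $\xi$, with
$$c_0|\xi|\le f(x,\xi)\le C_0(1+|\xi|),\qquad c_0>0.\tag{3}$$
Then $f(x,\cdot)$ is $C_0$-Lipschitz. We denote its convex conjugate by $f^*(x,\cdot)$ and put $f^\infty(x,\xi)=\lim_{t\to\infty}f(x,t\xi)/t$.

Fix a boundary datum $g\in L^2(\Omega;V)$ with $\mathbb Ag\in L^1(\Omega;W)$. Let
$$Y=\{w\in L^2(\Omega;V):\mathbb Aw^\circ\in L^1(U;W)\}.$$
Define $F(u)=\int_\Omega f(x,\mathbb Au)\,dx$ for $u\in g+Y$, and $F=+\infty$ elsewhere in $L^2(\Omega;V)$. Let $\overline F$ be the lower semicontinuous envelope of $F$ in $L^2$.

The fields satisfying the weak Neumann condition on $\partial\Omega\setminus\Gamma$ form the space
$$X_\Gamma=\Big\{z\in X^2:\int_\Omega z\cdot\mathbb Aw\,dx=\int_\Omega w\cdot\mathbb A^*z\,dx\ \text{ for all }w\in Y\Big\}.$$
For $u\in g+\mathcal B^2_\Gamma$, put
$$\mu_u=\mathbb A(u-g)^\circ+(\mathbb Ag)^\circ\mathcal L^n.$$
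This measure equals $\mathbb Au$ in $\Omega$. Its part on $\Gamma$ records the failure of the Dirichlet condition.

**Theorem 2 (main theorem).** *There is a Borel function $\bar f:S\times W\to[0,\infty)$, convex in $\xi$, satisfying (3) and independent of $g$, with the following properties.*

**(a)** *$\overline F(u)<\infty$ if and only if $u\in g+\mathcal B^2_\Gamma$. In that case, with $P=d\mu_u/d|\mu_u|$,*
$$\overline F(u)=\int_\Omega\bar f(x,\mu_u^a)\,dx+\int_{\Omega\cup\Gamma}\bar f^\infty(x,P)\,d|\mu^s_u|.\tag{4}$$

**(b)** *$v\in\partial\overline F(u)$ if and only if $u\in g+\mathcal B^2_\Gamma$ and there is $z\in X_\Gamma$ such that*
$$\begin{aligned}
v&=\mathbb A^*z,\\
z(x)&\in\partial_\xi\bar f(x,\mu_u^a(x))&&\text{for }\mathcal L^n\text{-a.e. }x\in\Omega,\\
\hat z(x)\cdot P(x)&=\bar f^\infty(x,P(x))&&\text{for }|\mu_u^s|\text{-a.e. }x\in\Omega\cup\Gamma.
\end{aligned}\tag{5}$$

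**(c)** *For a.e. $x\in\Omega$ and all $\xi\in W$,*
$$\bar f(x,\xi)=\lim_{r\to0}\ \inf_{w\in C_c^\infty(B_r(x);V)}\frac1{|B_r|}\int_{B_r(x)}\Big(f(y,\xi+\mathbb Aw)+\frac{|w|^2}r\Big)dy .$$

**(d)** *Suppose $f$ is given on $S\times W$, convex in $\xi$ and satisfying (3). Suppose that, for every $\xi$, $f(\cdot,\xi)$ is lower semicontinuous and $f^\infty(\cdot,\xi)$ is upper semicontinuous on $S$. Then (a) and (b) hold with $f$ in place of $\bar f$.*

In general $\bar f\ne f$. For the classical example, take $\mathbb A=d/dx$ and $f=a(x)|\xi|$, where $a=1$ on a dense open set of small measure and $a=2$ elsewhere. Then $\bar f=|\xi|$.

Meyer's Neumann problem is the case $\Gamma=\emptyset$, $g=0$. For his Dirichlet problem, let $\Omega$ be Lipschitz, $\mathbb A$ be $\mathbb C$-elliptic and $\Gamma=\partial\Omega$. Extend the $L^1$ boundary datum to $g\in W^{1,1}\cap L^2$, as in [Me, §5]. By the Green formula of [BDG], $g+Y$ is his admissible class, and $\mu_u=\mathbb A[\nu](g-u)\mathcal H^{n-1}$ on $\partial\Omega$, with $\nu$ the outer normal. His continuity assumption implies the hypothesis of (d).

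**Corollary 3 (the flow).** *For every $u_0\in L^2(\Omega;V)$ there is a unique*
$$u\in C([0,\infty);L^2)\cap W^{1,\infty}_{\rm loc}((0,\infty);L^2),\qquad u(0)=u_0,$$
*such that, for a.e. $t$, $u(t)\in g+\mathcal B^2_\Gamma$ and (5) holds with $v=-\partial_tu(t)$ for some $z\in X_\Gamma$.*

*Proof.* The functional $\overline F$ is convex and lower semicontinuous. It is finite on the dense set $g+C_c^\infty(\Omega;V)$. By [Br, Theorem 3.2], the problem $-\partial_tu\in\partial\overline F(u)$, $u(0)=u_0$, has a unique solution in this class. Apply Theorem 2(b). ∎

### A canonical formula for the density

The operator $\mathbb A$ has *constant rank* if the rank of $\mathbb A[\eta]$ is the same for all $\eta\in\mathbb R^n\setminus\{0\}$. Examples are the gradient, the symmetric and trace-free symmetric gradients, the divergence and the curl.

**Theorem 4.** *Let $\mathbb A$ have constant rank, $1<p<\infty$, $z\in X^p$ and $u\in\mathcal B_\emptyset^{p'}$. Then*
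$$\theta(x)=\lim_{\varepsilon\to0}\frac1{\log(1/\varepsilon)}\int_\varepsilon^1\langle z\rangle_r(x)\cdot P(x)\,\frac{dr}r\qquad\text{for }|\mathbb Au|\text{-a.e. }x\in\Omega.\tag{6}$$

Neither the averaging over scales nor the rank hypothesis can be dropped.

**Proposition 5.** *In each of the following cases there are bounded $z,u$ on $\mathbb R^n$, with $\mathbb A^*z=0$ and $\mathbb Au$ a locally finite measure, for which the stated convergence fails on a set of positive $|\mathbb Au|$-measure.*

*(i) $\mathbb A=\nabla$ on $\mathbb R^2$: the convergence $\langle z\rangle_r\cdot P\to\theta$ as $r\to0$.*

*(ii) $\mathbb A=(\partial_1,\partial_2)$ on $\mathbb R^3$, with any prescribed probability densities $\rho_k$ converging weakly to $\delta_0$: the convergence $(z*\rho_k)\cdot P\to\theta$.*

## 3. A strong law across scales

Regularisations of $z$ approximate the density of the pairing only weakly. The next lemma turns quantitative weak convergence into almost everywhere convergence of Cesàro means.

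The comparison with martingale differences is in the spirit of Komlós's theorem [Ko]. There, however, the subsequence depends on the measure. We need one sequence for uncountably many mutually singular measures, so we use a criterion that can be checked for all of them at once.

**Lemma 6.** *Let $\sigma$ be a finite positive Borel measure on $\mathbb R^n$ with compact support. Let $P\in L^\infty(\sigma;W)$, $\theta\in L^\infty(\sigma)$ and $0\le G\in L^1(\mathbb R^n)$. Let $0\le m_1<m_2<\cdots$ be integers, and let $y_k:\mathbb R^n\to W$ satisfy $|y_k|\le C$ and $\operatorname{Lip}y_k\le C2^{m_k}$. Put $T_k=y_k\cdot P-\theta$. Suppose that*
$$\Big|\int\varphi T_k\,d\sigma\Big|\le C2^{-(k-j)/2}+\int|\varphi|G\,dx\tag{7}$$
*whenever $j<k$, $\varphi\in\operatorname{Lip}_c(\mathbb R^n)$, $|\varphi|\le1$ and $\operatorname{Lip}\varphi\le2^{m_j}$.*

*Then $\frac1N\sum_{k\le N}T_k\to0$ holds $\sigma^s$-a.e. If $G=0$, it holds $\sigma$-a.e.*

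*Proof.* We consider $k\ge5$ and write $L=L_k=\lfloor\sqrt k\rfloor$, so that $k-2L\ge1$.

For $a\in[0,1)^n$, let $\mathcal Q_j$ be the partition of $\mathbb R^n$ into half-open cubes of side $2^{-m_j}$ with vertices in $a+2^{-m_j}\mathbb Z^n$. These partitions are nested. Let $H_j$ be the union of the boundaries of the cubes in $\mathcal Q_j$, and put
$$\psi_k=\min\{1,\ 2^{m_{k-L}}\operatorname{dist}(\cdot,H_{k-2L})\}.$$
For fixed $x$, the set of $a$ with $\psi_k(x)<1$ has measure at most $2n\,2^{m_{k-2L}-m_{k-L}}\le2n\,2^{-L}$. By Fubini's theorem, we can fix $a$ such that
$$\sum_k\sigma(\{\psi_k<1\})<\infty.\tag{8}$$

Let $E_j$ denote averaging with respect to $\sigma$ over the cubes of $\mathcal Q_j$, ignoring cubes of measure zero. Decompose
$$T_k=(T_k-E_{k+L}T_k)+D_k+E_{k-2L}T_k,\qquad D_k=E_{k+L}T_k-E_{k-2L}T_k .$$

*Fine scales.* The oscillation of $y_k$ on a cube of $\mathcal Q_{k+L}$ is at most $C2^{-L}$. Hence
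$$|T_k-E_{k+L}T_k|\le C2^{-L}+C|P-E_{k+L}P|+|\theta-E_{k+L}\theta|.$$
This tends to zero $\sigma$-a.e. by martingale convergence.

*Intermediate scales.* The $D_k$ are uniformly bounded. Suppose $l<k\le N$ and $k-l\ge3L_N$. Then $D_l$ is constant on the cubes of $\mathcal Q_{k-2L_k}$, while $D_k$ has mean zero on them. Thus $\int D_lD_k\,d\sigma=0$, and so
$$\Big\|\frac1N\sum_{k\le N}D_k\Big\|^2_{L^2(\sigma)}\le CN^{-1/2}.$$
This is summable along $N=i^4$, so the means tend to zero a.e. along that subsequence. Since the $D_k$ are bounded and $(i+1)^4/i^4\to1$, the whole sequence of means tends to zero a.e.

*Coarse scales.* For $Q\in\mathcal Q_{k-2L}$, let $\epsilon_Q$ be the sign of $\int_QT_k\,d\sigma$ if $|\int_QT_k\,d\sigma|>\int_QG\,dx$, and let $\epsilon_Q=0$ otherwise. Only finitely many $\epsilon_Q$ are nonzero.

Since $\psi_k$ vanishes on $H_{k-2L}$, the function $\varphi=\psi_k\sum_Q\epsilon_Q1_Q$ is admissible in (7) with $j=k-L$. Therefore
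$$\sum_{Q\in\mathcal Q_{k-2L}}\Big(\Big|\int_QT_k\,d\sigma\Big|-\int_QG\,dx\Big)_+\le C2^{-L/2}+C\sigma(\{\psi_k<1\}).$$
By (8), the right side is summable in $k$. Define $G_j=\sigma(Q)^{-1}\int_QG\,dx$ on each $Q\in\mathcal Q_j$. The left side then equals $\int(|E_{k-2L}T_k|-G_{k-2L})_+\,d\sigma$, so
$$(|E_{k-2L}T_k|-G_{k-2L})_+\to0\qquad\sigma\text{-a.e.}$$

By differentiation of measures along dyadic cubes, $G_j$ converges $\sigma$-a.e. to the density of the $\sigma$-absolutely continuous part of $G\mathcal L^n$. This density vanishes $\sigma^s$-a.e. Hence $E_{k-2L}T_k\to0$ holds $\sigma^s$-a.e., and $\sigma$-a.e. if $G=0$. Adding the three contributions proves the lemma. ∎

## 4. Exact representatives and Green's formula

Fix compact sets $K_k\subset\operatorname{int}K_{k+1}$ exhausting $U$. Fix cut-offs $\zeta_k\in C_c^\infty(U;[0,1])$ equal to $1$ near $K_k$. The following lemma is the usual Meyers–Serrin construction with inward translations.

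**Lemma 7.**

*(i) Let $z\in X^p$, $1\le p<\infty$. There are $y_l\in C_c^\infty(U;W)$ with $|y_l|\le\|z\|_\infty$ such that*
$$y_l\to z\quad\text{and}\quad\mathbb A^*y_l\to\mathbb A^*z\quad\text{in }L^p(\Omega\cap K_k)\text{ for every }k.\tag{9}$$
*For each $x\in S$ and all large $l$, $y_l(x)$ is the average of $z$ against a probability density on $\Omega\cap B_{1/l}(x)$.*

*(ii) Let $w\in\mathcal B^2_\Gamma$ and $\delta>0$. There is $w_\delta\in Y$ with $\|w_\delta-w\|_2\le\delta$ and $\|\mathbb Aw_\delta\|_1\le|\mathbb Aw^\circ|(U)+\delta$.*

*Proof.* Cover $U$ by a locally finite family of open sets $O_i\Subset U$, $i\ge1$, each with a vector $e_i$ as in (S). Away from $\Gamma$ we may take $e_i=0$. Let $\chi_i\in C_c^\infty(O_i)$ be a partition of unity, and put $N_i=\overline\Omega\cap\operatorname{supp}\chi_i$.

For small $t>0$, the set $N_i+te_i$ is a compact subset of $\Omega\cap O_i$. So there are smooth probability densities $\kappa_{i,l}$, supported in $B_{1/l}(0)$, with
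$$N_i+\operatorname{supp}\kappa_{i,l}\subset\Omega\cap O_i.$$

(i) Write $R_{i,l}z(x)=\int z^\circ(x+h)\kappa_{i,l}(h)\,dh$, and set $y_l=\zeta_l\sum_i\chi_iR_{i,l}z$. Near $N_i$ we have $\mathbb A^*R_{i,l}z=R_{i,l}\mathbb A^*z$. Hence, on $\Omega\cap K_k$ and for $l\ge k$,
$$\mathbb A^*y_l=\sum_i\chi_iR_{i,l}\mathbb A^*z-\sum_i\mathbb A[\nabla\chi_i]^TR_{i,l}z .$$
The sums are finite and $\sum_i\nabla\chi_i=0$, so (9) follows. The other assertions hold by construction.

(ii) Choose $\kappa_i=\kappa_{i,l_i}$ such that
$$\|(\chi_iw^\circ)*\kappa_i-\chi_iw^\circ\|_2+\|(\mathbb A[\nabla\chi_i]w^\circ)*\kappa_i-\mathbb A[\nabla\chi_i]w^\circ\|_1\le2^{-i}\delta.$$
Put $w_\delta=\sum_i(\chi_iw^\circ)*\kappa_i$. The $i$-th term is supported in $\Omega\cap O_i$, so $w_\delta$ is smooth in $U$ and vanishes outside $\Omega$. Clearly $\|w_\delta-w\|_2\le\delta$.

The function $\mathbb Aw_\delta$ differs from $\sum_i(\chi_i\mathbb Aw^\circ)*\kappa_i$ by at most $\delta$ in $L^1(U)$. The latter sum has norm at most $|\mathbb Aw^\circ|(U)$. ∎

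### Proof of Theorem 1

*Step 1: a sequence independent of $w$.* Start with any Lipschitz fields $y_l$ on $\mathbb R^n$ satisfying $|y_l|\le\|z\|_\infty$ and (9). Put $m_0=0$. Inductively choose a subsequence, relabelled $y_k$, and integers $m_k>m_{k-1}$ such that
$$\|y_k-z\|_{L^p(\Omega\cap K_k)}+\|\mathbb A^*y_k-\mathbb A^*z\|_{L^p(\Omega\cap K_k)}\le2^{-k-m_{k-1}},\qquad\operatorname{Lip}y_k\le2^{m_k}.\tag{10}$$
At each stage $y_k$ is chosen first, and then $m_k$. Put $\bar y_N=\frac1N\sum_{k\le N}y_k$.

*Step 2: definition of $\hat z$.* We choose a cluster point $\hat z(x)$ of the bounded sequence $\bar y_N(x)$ in a Borel way, by the standard device of measurable subsequences.

Let $n_0=0$. Let $n_i(x)$ be the least $N>n_{i-1}(x)$ for which the first coordinate of $\bar y_N(x)$ is within $1/i$ of its upper limit. The maps $x\mapsto\bar y_{n_i(x)}(x)$ are Borel, and their first coordinates converge. Repeat this for each remaining coordinate, and call the resulting limit $\hat z$.

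Then $|\hat z|\le\|z\|_\infty$. The errors in (10) are summable, so $y_k\to z$ a.e. in $\Omega$. Thus $\hat z=z$ a.e.

*Step 3: exactness.* Let $w\in\mathcal B^{p'}_\Gamma$ and write $\mu=\mathbb Aw^\circ=P|\mu|$. For $\varphi\in\operatorname{Lip}_c(U)$, mollifying $\varphi y_k$ gives
$$\int_\Omega w\cdot\mathbb A^*(\varphi y_k)\,dx=\int\varphi\,y_k\cdot P\,d|\mu|.$$
Let $\theta$ be a weak-star limit point of $y_k\cdot P$ in $L^\infty(|\mu|)$. By (10),
$$\int_\Omega w\cdot\mathbb A^*(\varphi z)\,dx=\int\varphi\,\theta\,d|\mu|.\tag{11}$$

Fix $i$ and put $\sigma=\zeta_i|\mu|$. Let $j<k$, $|\varphi|\le1$ and $\operatorname{Lip}\varphi\le2^{m_j}$. Once $K_k\supset\operatorname{supp}\zeta_i$, (10) and Hölder's inequality give
$$\Big|\int\varphi\,(y_k\cdot P-\theta)\,d\sigma\Big|=\Big|\int_\Omega w\cdot\mathbb A^*\big(\varphi\zeta_i(y_k-z)\big)\,dx\Big|\le C2^{m_j}2^{-k-m_{k-1}}\le C2^{-k}.$$
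Here $C$ depends on $w$ and $i$. After enlarging $C$ to cover the finitely many remaining $k$, we have (7) with $G=0$.

Since $i$ is arbitrary, Lemma 6 shows that $\bar y_N\cdot P\to\theta$ holds $|\mu|$-a.e. At each point of convergence, the cluster point $\hat z(x)$ satisfies $\hat z(x)\cdot P(x)=\theta(x)$. Thus (11) is (1).

Finally, when $\Gamma=\emptyset$, the sets $\Omega\cap K_k$ are compact in $\Omega$. We may then start Step 1 with the Lipschitz fields $y_l=\langle z\rangle_{1/l}$. The convergence $\bar y_N\cdot P\to\theta$ is then (2). ∎

We record two properties of $X_\Gamma$.

- By the product rules, $Y$ and $X_\Gamma$ are stable under multiplication by functions in $C^\infty(\mathbb R^n)$.
- By (1) and $\mathcal L^n(\Gamma)=0$, we have $\chi z\in X_\Gamma$ for all $z\in X^2$ and $\chi\in C_c^\infty(U)$. In particular, $X_{\partial\Omega}=X^2$.

**Lemma 8 (Green's formula).** *For $z\in X_\Gamma$ and $w\in\mathcal B^2_\Gamma$,*
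$$\int_\Omega w\cdot\mathbb A^*z\,dx=\int_S\hat z\cdot d\mathbb Aw^\circ.$$

*Proof.* Put $\mu=\mathbb Aw^\circ$ and take $w_\delta$ from Lemma 7(ii). By lower semicontinuity, $\liminf_{\delta\to0}\int\zeta_k|\mathbb Aw_\delta|\,dx\ge\int\zeta_k\,d|\mu|$. Together with the bound on $\|\mathbb Aw_\delta\|_1$, this gives
$$\limsup_{\delta\to0}\int(1-\zeta_k)|\mathbb Aw_\delta|\,dx\le\int(1-\zeta_k)\,d|\mu|.$$
Since $(1-\zeta_k)z\in X_\Gamma$,
$$\Big|\int_\Omega w\cdot\mathbb A^*((1-\zeta_k)z)\,dx\Big|=\lim_{\delta\to0}\Big|\int_\Omega(1-\zeta_k)z\cdot\mathbb Aw_\delta\,dx\Big|\le\|z\|_\infty\int(1-\zeta_k)\,d|\mu|.$$
The right side tends to zero as $k\to\infty$. Combine this with (1) for $\varphi=\zeta_k$. ∎

## 5. Proof of Theorem 2

Steps 2 and 3 below follow the countable-supremum method of [BV, BDM]. Theorem 1 is what makes that method available for general $\mathbb A$.

We use two standard facts from convex analysis.

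**(D)** Let $J$ be a continuous convex function on a Banach space $E$, and let $N$ be a linear subspace with $\inf_NJ$ finite. Then some $\Lambda\in E^*$ vanishes on $N$ and satisfies $\inf_NJ=\inf_E(J-\Lambda)$.

Indeed, the convex function $e\mapsto\inf_{e'\in N}J(e+e')$ is finite at $0$ and bounded above near $0$. Any subgradient at $0$ serves as $\Lambda$.

**(R)** For $z\in L^\infty$,
$$\sup_{e\in L^1}\int\big(z\cdot e-f(x,e)\big)\,dx=\int f^*(x,z)\,dx.$$

This follows by letting $e$ take finitely many values from a countable dense subset of $W$ and using monotone convergence.

### Step 1: duality

Let $\mathcal Z=\{z\in X_\Gamma:f^*(\cdot,z)\in L^1(\Omega)\}$. By (3),
$$f^*\ge-C_0,\qquad f^*(x,e)\le0\ \text{ for }|e|\le c_0,\qquad\|z\|_\infty\le C_0\ \text{ for }z\in\mathcal Z.$$
For $z\in\mathcal Z$, define a continuous affine function on $L^2$ by
$$\ell_z(u)=\int_\Omega\big((u-g)\cdot\mathbb A^*z+z\cdot\mathbb Ag-f^*(x,z)\big)\,dx .$$
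By the definition of $X_\Gamma$ and the Fenchel–Young inequality, $\ell_z\le F$. Hence $\ell_z\le\overline F$.

Conversely, let $v\in L^2$ with $F^*(v)<\infty$. Apply (D) with $E=L^1\times L^2$, $N=\{(\mathbb Aw,w):w\in Y\}$ and
$$J(e,w)=\int_\Omega\big(f(x,\mathbb Ag+e)-v\cdot(g+w)\big)\,dx.$$
Then $\inf_NJ=-F^*(v)$. The functionals vanishing on $N$ are exactly
$$\Lambda(e,w)=\int_\Omega(z\cdot e-w\cdot\mathbb A^*z)\,dx,\qquad z\in X_\Gamma.$$
Finiteness of $\inf_E(J-\Lambda)$ forces $\mathbb A^*z=v$. By (R), $z\in\mathcal Z$ and
$$\int_\Omega v\cdot u\,dx-F^*(v)=\ell_z(u)\qquad\text{for all }u\in L^2.$$

Since $F$ is proper, convex and nonnegative, $\overline F=F^{**}$. Also, $v\in\partial\overline F(u)$ is equivalent to $\overline F(u)=\int v\cdot u\,dx-F^*(v)$. We conclude that
$$\overline F=\sup_{z\in\mathcal Z}\ell_z,\qquad\partial\overline F(u)=\{\mathbb A^*z:z\in\mathcal Z,\ \ell_z(u)=\overline F(u)\}.\tag{12}$$
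This extends Meyer's dual characterisations to the present setting.

If $\overline F(u)<\infty$, there are $u_l\to u$ with $F(u_l)$ bounded. By (3), $\mathbb A(u_l-g)^\circ$ is bounded in $L^1(U)$. Hence $u\in g+\mathcal B^2_\Gamma$.

### Step 2: the integrand

Choose $z_j\in\mathcal Z$ so that the triples $(z_j,\mathbb A^*z_j,f^*(\cdot,z_j))$ are dense, in the norm of $L^1\times L^2\times L^1$, among all such triples with $z\in\mathcal Z$. Include in the list the fields $\zeta_ke$, where $k\in\mathbb N$ and $e$ ranges over a countable dense subset of $\{|e|\le c_0\}$. By density and the bound $\|z\|_\infty\le C_0$, we have $\overline F=\sup_j\ell_{z_j}$.

Fix exact representatives with $|\hat z_j|\le C_0$, using the smooth ones for the fields $\zeta_ke$. Put $a_j(x)=f^*(x,\hat z_j(x))$ if $x\in\Omega$ and this value is finite. Put $a_j(x)=0$ at all other points of $S$. Define
$$\bar f(x,\xi)=\sup_j\big(\hat z_j(x)\cdot\xi-a_j(x)\big).\tag{13}$$

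This function is Borel, convex in $\xi$ and independent of $g$. It satisfies the upper bound in (3) because $a_j\ge-C_0$. The fields $\zeta_ke$ give the lower bound. Since each $a_j(x)$ is finite and at least $-C_0$,
$$\bar f^\infty(x,\xi)=\sup_j\hat z_j(x)\cdot\xi\qquad\text{for all }(x,\xi)\in S\times W.\tag{14}$$

For each $z\in\mathcal Z$ we have
$$z(x)\cdot\xi-f^*(x,z(x))\le\bar f(x,\xi)\le f(x,\xi)\qquad\text{for a.e. }x\text{ and all }\xi.\tag{15}$$
The first inequality follows by approximating $(z,f^*(\cdot,z))$ a.e. by members of the list. The second is the Fenchel–Young inequality.

### Step 3: proof of (a)

Fix $u\in g+\mathcal B^2_\Gamma$. Write $\mu=\mu_u$ and $\lambda=\mathcal L^n|_\Omega+|\mu^s|$. For $z\in\mathcal Z$, define $h_z,h\in L^1(\lambda)$ by
$$\begin{aligned}
h_z&=z\cdot\mu^a-f^*(x,z),& h&=\bar f(x,\mu^a)&&\mathcal L^n\text{-a.e.},\\
h_z&=\hat z\cdot P,& h&=\bar f^\infty(x,P)&&|\mu^s|\text{-a.e.}
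\end{aligned}$$
By Lemma 8, $\ell_z(u)=\int h_z\,d\lambda$. By (13) and (14), $h=\sup_jh_{z_j}$ holds $\lambda$-a.e. Therefore
$$\overline F(u)=\sup_j\int h_{z_j}\,d\lambda\le\int h\,d\lambda<\infty .$$

For the reverse inequality, take $z^1,\dots,z^M\in\mathcal Z$. Let $\varphi_1,\dots,\varphi_M\in C^\infty(\mathbb R^n)$ be nonnegative with sum $1$. By convexity of $f^*$, the field $z=\sum_i\varphi_iz^i$ belongs to $\mathcal Z$. It has the exact representative $\sum_i\varphi_i\hat z^i$, and so $h_z\ge\sum_i\varphi_ih_{z^i}$. Thus
$$\overline F(u)\ge\sum_i\int\varphi_ih_{z^i}\,d\lambda.$$

Partition $S$ into Borel sets $S_i$ on which $h_{z^i}$ is the largest of the $M$ functions. Choose compact subsets of the $S_i$ that omit a set of arbitrarily small $\lambda$-measure. These compact sets are disjoint, so we may take $\varphi_i=1$ on the $i$-th one. It follows that
$$\overline F(u)\ge\int\max_{i\le M}h_{z^i}\,d\lambda.\tag{16}$$
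Taking $z^i=z_i$ and letting $M\to\infty$ gives $\overline F(u)\ge\int h\,d\lambda$. This proves (a).

Adding an arbitrary $z\in\mathcal Z$ to the fields in (16) gives $\int\max\{h,h_z\}\,d\lambda\le\int h\,d\lambda$. Hence
$$\overline F(u)=\int h\,d\lambda,\qquad h_z\le h\quad\lambda\text{-a.e. for every }z\in\mathcal Z.\tag{17}$$

### Step 4: proof of (b)

Let $v\in\partial\overline F(u)$. Then $u\in g+\mathcal B^2_\Gamma$. By (12) and (17), $v=\mathbb A^*z$ for some $z\in\mathcal Z$ with $h_z=h$ $\lambda$-a.e.

On the singular part, this is the last condition in (5). On the absolutely continuous part, it says that the affine minorant in (15) touches $\bar f(x,\cdot)$ at $\mu^a(x)$. This gives the second condition.

Conversely, let $z\in X_\Gamma$ satisfy (5). Since $\bar f\le f$, for a.e. $x$ we have
$$-C_0\le f^*(x,z)\le\bar f^*(x,z)=z\cdot\mu^a-\bar f(x,\mu^a).$$
The right side is integrable, so $z\in\mathcal Z$. This inequality and the last condition in (5) give $h_z\ge h$ $\lambda$-a.e. Thus $\ell_z(u)\ge\overline F(u)$, and (12) yields $v\in\partial\overline F(u)$.

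### Step 5: proof of (c)

Let $B=B_r(x)\Subset\Omega$, and let $q_r(x,\xi)$ be the infimum in (c). For $w\in C_c^\infty(B;V)$ and any $j$, the Fenchel–Young inequality and integration by parts give
$$\int_B\Big(f(y,\xi+\mathbb Aw)+\frac{|w|^2}r\Big)dy\ge\int_B\Big(z_j\cdot\xi-a_j-\frac r4|\mathbb A^*z_j|^2\Big)dy .$$
At common Lebesgue points of all $\hat z_j$, $a_j$ and $|\mathbb A^*z_j|^2$, it follows that $\liminf_{r\to0}q_r(x,\xi)\ge\bar f(x,\xi)$.

Next apply (D) and (R) on $B$, with $N=\{(\mathbb Aw,w):w\in C_c^\infty(B;V)\}$ and $J(e,w)=\int_B(f(y,\xi+e)+|w|^2/r)\,dy$. We obtain $z\in L^\infty(B;W)$ with $\mathbb A^*z\in L^2(B;V)$ and $f^*(\cdot,z)\in L^1(B)$ such that
$$|B|\,q_r(x,\xi)=\int_B\Big(z\cdot\xi-f^*(y,z)-\frac r4|\mathbb A^*z|^2\Big)dy .$$
For $\chi\in C_c^\infty(B;[0,1])$, the field $\chi z$ belongs to $\mathcal Z$, because $f^*(y,\chi z)\le\chi f^*(y,z)$. Applying (15) where $\chi=1$ shows that $z\cdot\xi-f^*(y,z)\le\bar f(y,\xi)$ a.e. in $B$. Hence
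$$q_r(x,\xi)\le\frac1{|B|}\int_B\bar f(y,\xi)\,dy.$$

Lebesgue differentiation now proves (c) for a.e. $x$ and all $\xi$ in a countable dense set. Both $q_r$ and $\bar f$ are $C_0$-Lipschitz in $\xi$, so (c) holds for all $\xi$.

### Step 6: proof of (d)

Define $h$ as in Step 3, with $f$ in place of $\bar f$. The inequalities (15) are trivially true for $f$. Step 4 used only (12), (15) and (17), so it suffices to prove (17) for this $h$.

Let $z\in\mathcal Z$. Finiteness of $f^*(x,z(x))$ implies $z(x)\cdot\xi\le f^\infty(x,\xi)$ for a.e. $x$ and all $\xi$. Construct $\hat z$ from the averages in Lemma 7(i). Upper semicontinuity of $f^\infty(\cdot,\xi)$ gives
$$\hat z(x)\cdot\xi\le\limsup_ky_k(x)\cdot\xi\le f^\infty(x,\xi)\qquad\text{for all }(x,\xi)\in S\times W.$$
Hence $h_z\le h$, and so $\overline F(u)\le\int h\,d\lambda$.

For the reverse inequality, extend $f$ to $U\times W$ by $C_0(1+|\xi|)$ outside $S$. The extension is jointly lower semicontinuous, because $S$ is closed in $U$ and $f$ is uniformly Lipschitz in $\xi$. Define
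$$\pi(x,t,\xi)=\begin{cases}tf(x,\xi/t),&t>0,\\ f^\infty(x,\xi),&t=0,\\ +\infty,&t<0.\end{cases}$$
This function is convex and positively $1$-homogeneous in $(t,\xi)$. By subadditivity and $f(x,0)\le C_0$,
$$\pi(x,t,\xi)=\sup_{s>0}\big(\pi(x,t+s,\xi)-C_0s\big)\qquad(t\ge0).$$
So $\pi$ is jointly lower semicontinuous.

Reshetnyak's theorem [AFP, Theorem 2.38] states that, for such a nonnegative integrand, $\tau\mapsto\int_U\pi(x,d\tau/d|\tau|)\,d|\tau|$ is sequentially weak-star lower semicontinuous on finite measures. Choose $u_l\to u$ with $F(u_l)\to\overline F(u)$. The measures $(\mathcal L^n|_\Omega,\mu_{u_l})$ converge weak-star in $U$ to $(\mathcal L^n|_\Omega,\mu_u)$. Therefore $\int h\,d\lambda\le\overline F(u)$. ∎

## 6. Proof of Theorem 4

The assertion is local, and the upper endpoint of the integral in (6) does not affect the limit. After multiplying $u$ and $z$ by a cut-off, we may assume that both have compact support in $\Omega$. We regard them as functions on $\mathbb R^n$.

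Put $\mu=\mathbb Au$ and $\sigma=|\mu|$. By Theorem 1 and Lebesgue differentiation, (6) holds a.e. for the absolutely continuous part of $\sigma$. It remains to treat $\sigma^s$.

Below, $\mathcal F$ is the Fourier transform, $\mathcal M$ is the Hardy–Littlewood maximal operator, and $\rho_s=s^{-n}\rho(\cdot/s)$ for a kernel $\rho$. Constants may depend on $u$ and $z$.

*Step 1: splitting $\mu$ at scale $s$.* By constant rank, the Moore–Penrose inverse $\mathbb A[\eta]^\dagger$ is smooth and homogeneous of degree $-1$ on $\mathbb R^n\setminus\{0\}$. As in [FM], we use the projection $\Pi(\eta)=\mathbb A[\eta]^\dagger\mathbb A[\eta]$, which is smooth and homogeneous of degree $0$. By Mikhlin's theorem, $\tilde u=\mathcal F^{-1}(\Pi\,\mathcal Fu)$ belongs to $L^{p'}$. Also $\mathbb A\tilde u=\mu$.

Let $\rho$ be a real, even Schwartz function whose Fourier transform is compactly supported and equals $1$ near $0$. Put $w_s=\tilde u-\tilde u*\rho_s$. Then
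$$\mu=\mu*\rho_s+\mathbb Aw_s,\qquad|w_s|\le C\mathcal M\tilde u,\qquad\|w_s\|_1\le Cs.\tag{18}$$

Only the last estimate needs proof. The function $b(\eta)=\mathcal F\rho(\eta/2)-\mathcal F\rho(\eta)$ is smooth and supported in an annulus. So there is a Schwartz kernel $\Phi$ with $\mathcal F\Phi(\eta)=b(\eta)(i\mathbb A[\eta])^\dagger$. We have
$$\mathcal Fw_s=(1-\mathcal F\rho(s\eta))\,(i\mathbb A[\eta])^\dagger\mathcal F\mu,\qquad1-\mathcal F\rho(s\eta)=\sum_{l\ge0}b(2^{-l}s\eta).$$
By homogeneity, $w_s=\sum_{l\ge0}2^{-l}s\,\Phi_{2^{-l}s}*\mu$. Thus $\|w_s\|_1\le2s\|\Phi\|_1|\mu|(\mathbb R^n)$.

*Step 2: a weak estimate.* Let $0<r\le R$. Let $\varphi\in\operatorname{Lip}_c(\mathbb R^n)$ satisfy $|\varphi|\le1$ and $\operatorname{Lip}\varphi\le1/R$. Put $d_r=\langle z\rangle_r-z$. By (18), tested with mollifications of $\varphi d_r$,
$$\begin{aligned}
\int\varphi\,(\langle z\rangle_r\cdot P-\theta)\,d\sigma&=\int u\cdot\mathbb A^*(\varphi d_r)\,dx\\
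&=\int d_r\cdot\varphi\,(\mu*\rho_s)\,dx+\int w_s\cdot\mathbb A^*(\varphi d_r)\,dx .
\end{aligned}$$

In the first term, move the ball average onto $\varphi\,(\mu*\rho_s)$. Its absolute value is then at most
$$C\|z\|_\infty\,r\,\|\nabla(\varphi\,(\mu*\rho_s))\|_1\le C\Big(\frac rR+\frac rs\Big).$$
For the second term, use $|d_r|\le2\|z\|_\infty$ and $|\mathbb A^*d_r|\le2\mathcal M(\mathbb A^*z)$. By (18), its absolute value is at most
$$C\frac sR+\int|\varphi|G\,dx,\qquad G=C\,\mathcal M\tilde u\;\mathcal M(\mathbb A^*z).$$
Since $1<p<\infty$, the maximal theorem gives $G\in L^1$. Choosing $s=\sqrt{rR}$, we obtain
$$\Big|\int\varphi\,(\langle z\rangle_r\cdot P-\theta)\,d\sigma\Big|\le C\sqrt{r/R}+\int|\varphi|G\,dx.\tag{19}$$

*Step 3: conclusion.* Put $m_k=k$ and
$$y_k=\frac1{\log2}\int_{2^{-k}}^{2^{1-k}}\langle z\rangle_r\,\frac{dr}r .$$
Then $|y_k|\le\|z\|_\infty$ and $\operatorname{Lip}y_k\le C2^k$. Averaging (19) in $r$, with $R=2^{-j}$, gives (7).

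Lemma 6 now proves (6) $\sigma^s$-a.e. along $\varepsilon=2^{-N}$. For $2^{-N-1}\le\varepsilon\le2^{-N}$, the logarithmic mean differs from its value at $2^{-N}$ by $O(1/N)$. This proves the full limit. ∎

## 7. Proof of Proposition 5

Let $\beta:\mathbb R\to[0,1]$ be smooth, supported in $[1/3,3]$ and equal to $1$ on $[1/2,2]$. Put $\varepsilon_i=10^{-i}$ and
$$\Psi(s,t)=\sum_{i\ge1}\varepsilon_i\sin(s/\varepsilon_i)\,\beta(|t|/\varepsilon_i),\qquad Z=(-\partial_t\Psi,\partial_s\Psi).$$
The summands have disjoint supports, so $\Psi$ is Lipschitz. The field $Z$ is bounded and divergence-free, with
$$Z_2(s,t)=\sum_i\cos(s/\varepsilon_i)\,\beta(|t|/\varepsilon_i).$$
Since $\Psi(s,0)=0$, the function $1_{\{t>0\}}\Psi$ is also Lipschitz. Hence $1_{\{t>0\}}Z$ is divergence-free, which means that $(Z,D1_{\{t>0\}})=0$.

**(i)** Take $z=Z$ and $u=1_{\{t>0\}}$. Then $|Du|$ is length measure on $\{t=0\}$, $P=(0,1)$ and $\theta=0$. Orthogonality of the trigonometric system gives
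$$\frac1\pi\int_0^{2\pi}\langle Z_2\rangle_{\varepsilon_j}(s,0)\cos(s/\varepsilon_j)\,ds=\frac1{|B_1|}\int_{B_1}\cos(y_1)\,\beta(|y_2|)\,dy>0.$$
The right side is independent of $j$. By dominated convergence, $\langle Z_2\rangle_{\varepsilon_j}(s,0)$ cannot tend to zero for a.e. $s$.

**(ii)** Let $b$ be the $1$-periodic extension of $1_{[0,1/2)}$ from $[0,1)$. For positive integers $N_i$ to be chosen, put
$$\gamma(\tau)=\sum_{i\ge1}\varepsilon_ib(N_i\tau),\qquad z(x)=Z(x_1,x_2-\gamma(x_3)),\qquad u=1_{\{x_2>\gamma(x_3)\}}.$$
By Fubini's theorem in $x_3$, we have $\mathbb A^*z=0$, $P=(0,1)$ and $\theta=0$. The measure $|\mathbb Au|$ is the image of $ds\,d\tau$ under $(s,\tau)\mapsto(s,\gamma(\tau),\tau)$.

Let $\mathbb P_k=d\tau\otimes\rho_k(y)\,dy$ on $(0,1)\times\mathbb R^3$. By orthogonality,
$$\begin{aligned}
I_{j,k}&:=\frac1\pi\int_0^1\!\!\int_0^{2\pi}(z_2*\rho_k)(s,\gamma(\tau),\tau)\cos(s/\varepsilon_j)\,ds\,d\tau\\
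&=\int\cos(y_1/\varepsilon_j)\,\beta\Big(\frac{|\gamma(\tau)-\gamma(\tau-y_3)-y_2|}{\varepsilon_j}\Big)\,d\mathbb P_k .
\end{aligned}$$

Suppose $N_1,\dots,N_{j-1}$ and $k_{j-1}$ have been chosen, with $k_0=0$. Since $\rho_k\to\delta_0$, we can choose $k_j>k_{j-1}$ so that the event
$$E=\{|y|\le\varepsilon_j/10,\ \ b(N_i\tau)=b(N_i(\tau-y_3))\text{ for all }i<j\}$$
has $\mathbb P_{k_j}$-probability at least $0.9$.

The event $E'=\{b(N_j\tau)\ne b(N_j(\tau-y_3))\}$ has probability $\int2\operatorname{dist}(N_jy_3,\mathbb Z)\,\rho_{k_j}(y)\,dy$. By the Riemann–Lebesgue lemma, this tends to $1/2$ as $N_j\to\infty$. Choose $N_j$ so that it is at least $0.4$.

Then $\mathbb P_{k_j}(E\cap E')\ge0.3$. On $E\cap E'$, the argument of $\beta$ is within $1/9+1/10$ of $1$, whatever the later $N_i$ are. So the last integrand is at least $0.9$ on $E\cap E'$. It is nonnegative on $E$ and at least $-1$ everywhere. Therefore
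$$I_{j,k_j}\ge0.27-0.1>0\qquad\text{for all }j.$$
By dominated convergence, $z_2*\rho_k$ cannot tend to zero $|\mathbb Au|$-a.e. ∎

The means in (6), along any sequence $\varepsilon_k\to0$, are convolutions of the type in (ii). So are the means in (2) for any prescribed radii. Thus (6) fails for general $\mathbb A$, and the radii in Theorem 1 must be allowed to depend on $z$.
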